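\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\uf}{\mathrm{uf}}
\newcommand{\tri}{\triangle}
\newcommand{\bep}{\boldsymbol{\epsilon}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\im}{im}

\title[Weak sign stability and entropy]{Weak sign stability and algebraic entropy of mapping classes and mutation loops}
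\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a mapping class on a marked surface is pseudo-Anosov if and only if all its representation paths are weakly sign-stable. This removes the hereditariness condition from a criterion of Ishibashi--Kano. For every mapping class we find the order of growth of the degrees of its cluster $\cA$- and $\cX$-transformations; both algebraic entropies equal the topological entropy. We also give a tropical formula for the algebraic entropy of an arbitrary mutation loop. It shows that the two entropies agree for sign-stable loops but not in general, and it leads to a counterexample to the spectral duality conjecture.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ishibashi and Kano \cite{IK19} introduced the \emph{sign stability} of a mutation loop as a cluster algebraic counterpart of the pseudo-Anosov property. Write $\cE^a_\phi$ and $\cE^x_\phi$ for the algebraic entropies of the cluster $\cA$- and $\cX$-transformations induced by a mutation loop $\phi$. For surfaces without boundary they proved the following.

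\begin{thm}[\cite{IK20}]\label{thm:IK}
A mapping class $\phi$ on a punctured surface is generic pseudo-Anosov if and only if it is uniformly sign-stable. In that case $\cE^a_\phi$ and $\cE^x_\phi$ equal the topological entropy of $\phi$.
\end{thm}

The sequel \cite{IKII} deals with a general marked surface $\Sigma$. Let $\bar\Sigma$ be the surface obtained by collapsing the boundary components to punctures. An element $\phi$ of the cluster modular group $\Gamma_\Sigma$ is called \emph{pseudo-Anosov} (pA) if the induced mapping class $\pi(\phi)$ of $\bar\Sigma$ is. The main theorem of \cite{IKII} describes the pA classes by two conditions imposed on every representation path: \emph{weak sign stability} and \emph{hereditariness}. As for the entropies of a pA class, only the inequality $\cE_\phi^x\geq\log\lambda_{\pi(\phi)}$ is obtained there, where $\lambda_{\pi(\phi)}$ is the stretch factor. The same inequality for $\cE^a_\phi$ is stated as a conjecture.

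We show that hereditariness can be dropped and that both inequalities are equalities. We then examine which part of the entropy statement survives for arbitrary mutation loops.

\subsection{Sign stability of mapping classes}
Let $\Omega=\Omega^\bQ\setminus D_{\cX,\Sigma}$ be the domain of stability used in \cite{IKII}; see Section \ref{subsec:surface}.

\begin{thm}[Theorem \ref{thm:pA}]\label{intro:pA}
Let $\Sigma$ be a marked surface of hyperbolic type. Then $\phi\in\Gamma_\Sigma$ is pA if and only if every representation path of $\phi$ is weakly sign-stable on $\Omega$.
\end{thm}

The new content is the ``if'' part. Weak sign stability only asks that a single entry of the sign sequence stabilize. We therefore have to construct, for each class that is not pA, a path along which no entry does.

The theorem is also new when $\partial\Sigma=\emptyset$. In that case hereditariness means that the stable sign is strict, and by Theorem \ref{thm:IK} this singles out the \emph{generic} pA classes. (The proof in \cite{IKII} quotes an earlier version of \cite{IK20} without the word ``generic''.) Thus hereditariness must be dropped if all pA classes are to be captured. Kano \cite{Kan23} studies the sign stability of non-generic pA classes by a different method, based on train track splittings.

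\subsection{Topological and algebraic entropies}
For $\phi\in\Gamma_\Sigma$, let $\lambda(\phi)$ be the largest stretch factor of a pA piece in the Nielsen--Thurston decomposition, and put $\lambda(\phi)=1$ if there is no such piece. The topological entropy of the mapping class is $\log\lambda(\phi)$.

\begin{thm}[Theorem \ref{thm:growth}]\label{intro:growth}
For every marked surface $\Sigma$, every $\phi\in\Gamma_\Sigma$ and $z\in\{a,x\}$,
\[
\deg(\phi^n)^z\asymp
\begin{cases}
\lambda(\phi)^n&\text{if }\lambda(\phi)>1,\\
n&\text{if $\lambda(\phi)=1$ and $\phi$ has infinite order},\\
1&\text{if $\phi$ has finite order}.
\end{cases}
\]
In particular $\cE^a_\phi=\cE^x_\phi=\log\lambda(\phi)$.
\end{thm}

This settles the conjecture of \cite{IKII}, with equality. Earlier results on the equality concern pA classes of punctured surfaces and certain Dehn twists \cite{IK20,Kan23}. Hadari \cite{Had} proved an analogue for character varieties.

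\subsection{General mutation loops}
Consider any skew-symmetric exchange matrix $B$ without frozen indices. A mutation loop $\phi$ acts on $K=\ker B$ by a linear map $\phi_K$. With $\rho$ denoting the spectral radius and $l^\pm=\pm(1,\dots,1)$ regarded as tropical $\cX$-points, put
\begin{equation}\label{eq:invariants}
\rho_\pm:=\rho(\phi_K^{\pm1}),\qquad
\Lambda_\phi:=\max_\pm\,\limsup_{n\to\infty}\frac1n\log\|\phi^n(l^\pm)\|.
\end{equation}

\begin{thm}[Theorem \ref{thm:formula}, Corollary \ref{cor:stable}, Proposition \ref{prop:example}]\label{intro:general}\hfill
\begin{enumerate}
\item Every mutation loop satisfies
\[
\cE^x_\phi=\max\{\Lambda_\phi,\log\rho_+\}=\max\{\cE^a_\phi,\log\rho_-\}.
\]
\item If $\phi$ is sign-stable with cluster stretch factor $\lambda_\phi$, then $\cE^a_\phi=\cE^x_\phi=\log\max\{\lambda_\phi,\rho_+\}$. If $\phi^{-1}$ is sign-stable too, the common value is $\log\lambda_\phi$.
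\item Some quiver with eight vertices has a mutation loop with $\cE^a_\phi<\cE^x_\phi$. This loop violates the spectral duality conjecture.
\end{enumerate}
\end{thm}

The \emph{spectral duality conjecture} of \cite{IK19} predicts that the presentation matrix $E$ of a mutation loop at any point of strict sign has the same characteristic polynomial as $\check E=(E^{\mathsf T})^{-1}$, and hence the same spectral radius. For a sign-stable loop, \cite{IK19} bounds the two entropies from both sides and deduces $\cE^a_\phi=\cE^x_\phi=\log\lambda_\phi$ from this conjecture. Part (2) does not need it. We do not know whether $\rho_+\leq\lambda_\phi$ holds when only $\phi$ is assumed to be sign-stable.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} fixes notation and lists the results that we quote. Theorem \ref{intro:pA} is proved in Section \ref{sec:pA}. Section \ref{sec:general} contains the degree estimates and the proof of Theorem \ref{intro:general}. In Section \ref{sec:growth} we return to surfaces and prove Theorem \ref{intro:growth}.

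\section{Sign stability of mutation loops}\label{sec:prelim}

Our conventions are those of \cite[Section 2]{IKII}. We use the $\ell^1$-norm on vectors. The notation $s\lesssim t$ means $s=O(t)$, and $s\asymp t$ means $s\lesssim t\lesssim s$. The spectral radius of the endomorphism of the zero space is taken to be $1$.

\subsection{Mutation loops and signs}
Let $I=I_\uf\sqcup I_{\mathrm f}$, and let $B=(b_{ij})_{i\in I_\uf,j\in I}$ be the exchange matrix at a vertex $v_0$ of the labeled exchange graph. Its square part is skew-symmetric. The tropical mutations at $k$ are
\begin{align}
x'_k&=-x_k,\qquad x'_i=x_i+[\sgn(x_k)b_{ik}]_+x_k\quad(i\neq k),\label{eq:x}\\
a'_k&=-a_k+\min\Big\{\sum_j[b_{kj}]_+a_j,\ \sum_j[-b_{kj}]_+a_j\Big\},\qquad a'_i=a_i\quad (i\ne k).\label{eq:a}
\end{align}
A mutation loop $\phi$ is represented by a path $\gamma$ of mutations and permutations that starts at $v_0$ and returns to the matrix $B$. It induces birational maps $\phi^a$ and $\phi^x$ of the tori at $v_0$. We denote their tropicalizations by $\phi_a:\bR^I\to\bR^I$ and $\phi:\bR^{I_\uf}\to\bR^{I_\uf}$. They satisfy $\phi(Bv)=B\phi_a(v)$.

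The degree of a rational map is the largest degree of a numerator or denominator of its components in lowest terms. The algebraic entropy is $\cE^z_\phi=\lim_n\frac1n\log\deg(\phi^n)^z$.

For a mutation $e$ in a path, let $x_e$ be the coordinate being mutated, viewed as a function on the tropical $\cX$-variety. If $e_1,\dots,e_h$ are the mutations in $\gamma$, the \emph{sign} of $\gamma$ at $w$ is $\bep_\gamma(w)=(\sgn x_{e_\nu}(w))_\nu$. It is \emph{strict} if no entry is zero. The points with a given strict sign form an open convex cone. On this cone $\phi$ is given by a \emph{presentation matrix} $E$, and $EBE^{\mathsf T}=B$ when $I_{\mathrm f}=\emptyset$ \cite{IK19}.

\begin{dfn}[\cite{IK19,IKII}]
The path $\gamma$ is \emph{weakly sign-stable} on a set $\Omega$ if there is a nonzero $\bep\in\{+,0,-\}^h$ with the following property: for each $w\in\Omega$ and all large $n$, the sign $\bep_\gamma(\phi^n(w))$ agrees with $\bep$ in the nonzero entries of $\bep$. It is \emph{sign-stable} on $\Omega$ if $\bep$ can be taken strict.
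\end{dfn}

Let $\cC^\pm$ be the positive and negative orthants at $v_0$. We call $\phi$ itself \emph{sign-stable} if some path from $v_0$ representing it is sign-stable on $\operatorname{int}\cC^+\cup\operatorname{int}\cC^-$. The spectral radius $\lambda_\phi$ of the presentation matrix of the stable sign is then the \emph{cluster stretch factor}.

\subsection{$F$-polynomials}
Let $c_j$, $g_j$ and $F_j$ be the $c$-vectors, $g$-vectors and $F$-polynomials at the end of $\gamma$. We use the following facts.
\begin{enumerate}
\item[(F1)] \cite{FZ} We have $(\phi^x)^*X_j=X^{c_j}\prod_iF_i(X)^{b_{ji}}$. The Laurent polynomial $(\phi^a)^*A_j$ equals $A^{g_j}F_j(\hat X)$, where $\hat X_i=\prod_kA_k^{b_{ik}}$, times a frozen monomial of degree $O(\deg F_j)$. A mutation at $k$ obeys
\[
F_kF'_k=X^{[c_k]_+}\prod_jF_j^{[b_{kj}]_+}+X^{[-c_k]_+}\prod_jF_j^{[-b_{kj}]_+}.
\]
\item[(F2)] \cite{DWZ} Each $F_j$ has constant term $1$, and each $c_j$ is sign-coherent. Moreover $\|g_j\|\lesssim1+\deg F_j$. (By \cite[Theorem 5.1]{DWZ}, a non-initial cluster variable comes from a representation $M$ with $\dim M=\deg F_j$, and the $k$-th entry of $g_j$ is $\dim\ker\gamma_k-\dim M(k)$ for a linear map $\gamma_k$ defined on $\bigoplus_{k\to i}M(i)$.)
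\item[(F3)] \cite[Section 6]{CKQ} The $F$-polynomials of non-initial cluster variables are irreducible, and distinct non-initial variables have distinct $F$-polynomials.
\item[(F4)] \cite[Theorem 1.2]{NZ} The sign of a path from $v_0$ is constant and strict on the interior of each of $\cC^\pm$. The matrix of $\phi$ on $\cC^+$ has rows $c_j$, and it is inverse to the matrix of $\phi^{-1}$ on $\cC^-$.
\end{enumerate}

\subsection{Marked surfaces}\label{subsec:surface}
Marked surfaces are connected, with the small exceptions of \cite{FST} excluded. The group $\Gamma_\Sigma$ is the mapping class group extended by the reflections at the punctures. There are no reflections if $\Sigma$ is closed and has one puncture. A simple closed curve is \emph{essential} if it is not homotopic to a point, into a puncture or into $\partial\Sigma$. The surface is \emph{of hyperbolic type} if it has an essential curve, that is, if $\bar\Sigma$ is not a sphere with at most three punctures.

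A vertex of the exchange graph is an ideal triangulation with a sign at each puncture, where the signs at univalent punctures may be changed freely. The edges are given by flips. Two ideal triangulations containing a given set of arcs are joined by flips that keep these arcs \cite{Hat,FST}.

Tropical $\cX$-points are measured laminations \cite{FG,FT}. By a \emph{curve} we mean a connected lamination of weight one. It is either closed, or an arc whose ends lie on boundary segments or spiral into punctures. The set $D_{\cX,\Sigma}$ consists of the weighted unions of curves homotopic into $\partial\Sigma$. We need only two properties of $\Omega=\Omega^\bQ\setminus D_{\cX,\Sigma}$. Its elements are finite, positively weighted unions of disjoint curves, and it contains every curve outside $D_{\cX,\Sigma}$.

Let $e$ be a flippable arc, with quadrilateral $Q_e$. A strand of a lamination $w$ \emph{crosses} $Q_e$ if it joins two opposite sides. The coordinate $x_e(w)$ is the total weight of the crossing strands, with a sign that records the pair of sides. The two pairs cannot both occur. A negative sign at a puncture only reverses the spirals of $w$ there before this count is made. In particular $x_e(w)=0$ if $w$ is disjoint from $e$.

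\section{Sign stability of pseudo-Anosov mapping classes}\label{sec:pA}

In this section $\Sigma$ is of hyperbolic type and $\phi\in\Gamma_\Sigma$. Call a flip $e$ \emph{null} if there is a curve $w\in\Omega$ such that $x_e(\phi^n(w))=0$ for infinitely many $n\geq0$.

\begin{thm}\label{thm:pA}
The following are equivalent.
\begin{enumerate}
\item $\phi$ is pA.
\item Every representation path of $\phi$ is weakly sign-stable on $\Omega$.
\item Every representation path of $\phi$ contains a flip that is not null.
\end{enumerate}
In this case $\bep_\gamma(L^+)$ is a stable sign for each path $\gamma$, where $L^+$ is the attracting lamination of $\pi(\phi)$.
\end{thm}

The implication $(2)\Rightarrow(3)$ is immediate from the definitions.

\subsection{Pseudo-Anosov classes}
The implication $(1)\Rightarrow(2)$ is derived in \cite{IKII} from a North--South dynamics on laminations. We give a direct proof, which uses the classical theory only for closed curves.

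Let $\eta$ be an arc that is not homotopic into $\partial\Sigma$. Let $N$ be a regular neighborhood of the union of $\eta$ with the punctures and boundary components at its ends. Then $N$ is a pair of pants. If no component of its frontier were essential, $\bar\Sigma$ would be a sphere with at most three punctures. We call an essential component of the frontier a \emph{companion} of $\eta$.

\begin{lem}\label{lem:companion}
Let $C$ be a companion of an arc $\eta\in\Omega$. If $|x_e(C)|\geq3$, then $x_e(\eta)$ is nonzero and has the sign of $x_e(C)$.
\end{lem}

\begin{proof}
Put $C$, $\eta$ and the triangulation in minimal position. On one side of $C$, the adjacent component of $\Sigma\setminus(C\cup\eta)$ is an annulus. Take three consecutive strands of $C$ crossing $Q_e$. On the annulus side of the middle strand lies a rectangle bounded by two of these strands. It contains a segment of $e$ with both ends on $C$. If this segment missed $\eta$, it would stay in the annulus and form a bigon with $C$. So a strand of $\eta$ meets it. This strand is confined to the rectangle, and hence crosses $Q_e$ in the same way as $C$.
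\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
Let $\lambda>1$ be the stretch factor, so that $\phi(L^+)=\lambda L^+$. For each essential curve $C$, the laminations $\lambda^{-n}\phi^n(C)$ converge to a positive multiple of $L^+$ \cite[Expos\'e 12]{FLP}. On compactly supported laminations $x_e$ is a linear combination of intersection numbers with arcs, so it is continuous.

The sign $\bep_\gamma(L^+)$ is nonzero. Otherwise \eqref{eq:x} would show that $\phi$ merely permutes the coordinates of $L^+$, contradicting $\lambda>1$.

Let $e$ be a flip of $\gamma$ with $\epsilon:=\sgn x_e(L^+)\neq0$. Then $\epsilon x_e(\phi^n(C))\to+\infty$ for every essential curve $C$. Any $w\in\Omega$ has a component $\eta\notin D_{\cX,\Sigma}$. If $\eta$ is closed, it is essential. If it is an arc with companion $C$, then $\phi^n(C)$ is a companion of $\phi^n(\eta)$ and Lemma \ref{lem:companion} applies. In both cases $\epsilon x_e(\phi^n(\eta))>0$ for large $n$. The other components of $\phi^n(w)$ are disjoint from $\phi^n(\eta)$, so they cannot contribute with the opposite sign.
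\end{proof}

\subsection{Null paths for reducible classes}
Suppose that $\phi$ preserves a non-empty multicurve $\cR$ of essential curves. Choose a power $\psi=\phi^m$, $m\ge1$, that involves no reflections and preserves each curve of $\cR$ together with its sides. The flip of an arc disjoint from a curve of $\cR$ is null, and so is the inverse flip. We write $T\sim T'$ if two triangulations are joined by null flips. Until the last proof of this section we fix the signs at the punctures. They only affect the directions of spirals, which play no role.

Let $S$ be a component of $\Sigma\setminus\cR$ that contains a marked point. Let $\partial_\cR S$ be the set of its boundary circles that come from $\cR$; a curve with $S$ on both sides gives two circles. A \emph{frame} of $S$ is a family $\beta=(\beta_c)_{c\in\partial_\cR S}$ of embedded arcs in $S$ with disjoint interiors, where $\beta_c$ joins $c$ to a marked point.

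Let $\alpha_c$ be the loop at that marked point which follows $\beta_c$, goes around $c$ and returns. It is an ideal arc because $c$ is essential, and it bounds an annulus $Z_c$ together with $c$. Let $\cT(\beta)$ be the set of ideal triangulations that contain all the $\alpha_c$.

Fix an arc $w\subset S$ parallel to one such loop, with its ends moved to a boundary segment or spiralling into a puncture. Then $w\in\Omega$, and all the arcs $w_n:=\psi^n(w)$ lie in $S$.

\begin{lem}\label{lem:frame}
Any two triangulations in $\cT(\beta)$ are equivalent.
\end{lem}

\begin{proof}
Join them by flips that keep the loops $\alpha_c$. A flip inside $S\setminus\bigcup_cZ_c$ is null, because its arc misses $\cR$. Every other flip takes place in the region $(\Sigma\setminus S)\cup\bigcup_cZ_c$. A component of the intersection of $w_n$ with this region is an arc in some $Z_c$ with both ends on $\alpha_c$, so it cuts off the vertex of $\alpha_c$. Such an arc turns around this vertex in every triangle that it meets, and crosses no quadrilateral. Hence $x_e(w_n)=0$ for all $n$.
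\end{proof}

\begin{lem}\label{lem:transfer}
Suppose that two frames $\beta,\beta'$ differ only at $c$, and that $\beta_c$ and $\beta'_c$ have disjoint interiors. Then $\cT(\beta)\sim\cT(\beta')$.
\end{lem}

\begin{proof}
We may assume that $\beta_c$ and $\beta'_c$ are not isotopic. Let $p$ and $p'$ be their marked endpoints. A thin neighborhood $Z$ of $\beta_c\cup c\cup\beta'_c$ in $S$ is bounded by $c$ and by two edges $a,b$ from $p$ to $p'$. Each of these is an ideal arc or a boundary segment.

Cut $\Sigma$ along $a$, $b$ and the loops $\alpha_{c'}$ with $c'\neq c$, and let $Y$ be the piece containing $c$. We regard $Y$ as a marked surface in its own right, so $p\neq p'$ in $Y$. The loops $\alpha_c$ and $\alpha'_c$ are based at $p$ and $p'$ respectively, and each bounds a triangle together with $a$ and $b$. All triangulations below contain the cutting arcs. Flips outside $Y$ that keep these arcs are null, as in Lemma \ref{lem:frame}.

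For a triangle $t\subset Y$ with side $b$, let $\cT(t)$ be the set of such triangulations that contain $t$. The vertex of $t$ opposite to $b$ is its \emph{apex}.

\smallskip
\emph{Step 1. After possibly exchanging the names $a$ and $b$, each $\cT(t)$ lies in one equivalence class.}
A component of $w_n\cap Y$ lies in $Z$ or in some $Z_{c'}$. It cuts off either a single vertex, or one of the edges $a,b$ together with both its endpoints. An arc cutting off $a$ meets every arc cutting off $b$. We may therefore assume that, for infinitely many $n$, no component cuts off $a$.

An arc cutting off $b$ turns around $p$, passes through the triangle on $b$, and then turns around $p'$. It can cross $Q_e$ only if $e$ is a side of that triangle. So the flips in $Y$ that keep $t$ are null.

\smallskip
\emph{Step 2. If the apex of $t$ is not $p'$, then $\cT(t)\sim\cT(\beta)$. If it is not $p$, then $\cT(t)\sim\cT(\beta')$.}
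By symmetry we prove only the first claim. Let $e\neq b$ be the side of $t$ at $p'$. If $e=a$, the third side is $\alpha_c$ and $\cT(t)\subset\cT(\beta)$.

Otherwise $e$ and $a$ are consecutive edges of $Y\setminus t$ at $p'$, because $t$ has no other corner at $p'$. Hence they are two sides of a triangle of some $T\in\cT(t)$. Flipping $e$ in $T$ produces $\alpha_c$. This flip is null, since $\alpha_c$ misses $\cR$.

\smallskip
\emph{Step 3. Conclusion.}
If $Y$ has a third marked point, take $t$ with this point as apex and apply Step 2.

Otherwise $S':=Y\setminus Z$ is a subsurface without marked points bounded by $c$. It has positive genus and is preserved by $\psi$. Take a non-separating closed curve $w'\subset S'$ and put $w'_n=\psi^n(w')$. Collapse $c$ to a puncture and choose an ideal triangulation of $S'$. It has no self-folded triangle, as there is only one puncture. A multicurve that passes through every corner of every triangle has a peripheral component. Therefore some corner is missed by $w'_n$ for infinitely many $n$.

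Let $\eta_1,\eta_2$ be the two sides at this corner, regarded as disjoint arcs with ends on $c$. The two ends that form the corner are adjacent on $c$. So we can prolong the arcs disjointly across $Z$, sending these two ends to $b$ and the other two to $p$ and $p'$, one each.

Thickening $\eta_i$ gives a triangle $t_i$ with side $b$, and the apexes of $t_1,t_2$ are $p,p'$ in some order. Thickening $\eta_1\cup\eta_2$ gives a quadrilateral $Q$ with side $b$, whose two triangulations contain $t_1$ and $t_2$ respectively. The curve $w'_n$ does not meet $b$. It can therefore cross $Q$ only by passing from $\eta_1$ to $\eta_2$ through the chosen corner. Thus the flip in $Q$ is null, and $\cT(t_1)\sim\cT(t_2)$. Step 2 finishes the proof.
\end{proof}

\begin{lem}\label{lem:allframes}
The set $\cT(S):=\bigcup_\beta\cT(\beta)$ lies in one equivalence class.
\end{lem}

\begin{proof}
We use the surgery argument of \cite{Hat}. Let $\beta$ and $\beta''$ be frames in general position. If their interiors meet, choose an arc $\beta''_d$ that meets $\beta$, and let $y\in\beta_c$ be the intersection point nearest to the marked end of $\beta''_d$. Replace $\beta_c$ by a push-off of the arc that follows $\beta_c$ from $c$ to $y$ and then follows $\beta''_d$ to its marked end. This is a move as in Lemma \ref{lem:transfer}, and it decreases the number of intersections with $\beta''$. Once the interiors are disjoint, replace the arcs of $\beta$ by those of $\beta''$ one at a time.
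\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(1)$ in Theorem \ref{thm:pA}]
Suppose that $\phi$ is not pA. If $\pi(\phi)$ has finite order, every essential curve is $\phi$-periodic. Every ideal arc is disjoint from some essential curve: take a companion, or any essential curve if the arc is homotopic into $\partial\Sigma$. So all flips are null.

Otherwise $\phi$ preserves a multicurve $\cR$ as above. Let $\cT$ be the union of the sets $\cT(S)$ over the components $S$ that contain marked points. This set is $\phi$-invariant. Frames of different components are disjoint, so any two of the sets $\cT(S)$ intersect. By Lemma \ref{lem:allframes}, for each fixed choice of signs, $\cT$ lies in one equivalence class.

It remains to change the sign at a puncture $q$. This is needed only if $\Sigma$ has another marked point $p$. In the component containing $p$, choose a frame $\beta$ whose arcs all end at $p$. No loop $\alpha_c$ is incident to $q$, so $q$ is univalent in some triangulation in $\cT(\beta)$. There the sign can be changed without a flip.

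Hence any signed triangulation $T$ with underlying triangulation in $\cT$ is joined to $\phi^{-1}(T)$ by null flips. Appending a permutation of the labels gives a representation path that violates (3).
\end{proof}

\section{Algebraic entropy of general mutation loops}\label{sec:general}

\subsection{Degree estimates}
For a mutation loop $\phi$ put $\delta(\phi)=(\deg F_j)_{j\in I_\uf}$. Let $e_i$ denote the standard basis vectors. Computing $\deg\phi^a$ tropically, as in (1) below, goes back to Fordy--Hone \cite{FH}.

\begin{lem}\label{lem:degree}
The following hold, with constants depending only on $B$.
\begin{enumerate}
\item $\Lip(\phi)\lesssim\deg\phi^x$, and $\Lip(\phi_a)\lesssim\deg\phi^a\lesssim\max_{i,\pm}\|\phi_a(\pm e_i)\|$.
\item $\deg\phi^a\lesssim1+\|\delta(\phi)\|\lesssim\deg\phi^x\lesssim\|\delta(\phi)\|+\|\phi(l^+)\|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For a polynomial $P$, let $\nu_w(P)$ be the minimum of $\langle m,w\rangle$ over its exponents $m$. This defines a valuation on the field of rational functions, and it agrees with the tropicalization on subtraction-free expressions. Writing a component in lowest terms gives the two Lipschitz bounds. The components of $\phi^a$ are Laurent polynomials, so their valuations at $\pm e_i$ give the extreme exponents of $A_i$. This proves the last bound.

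(2) The first inequality follows from (F1) and (F2). By sign coherence $\|\phi(l^+)\|=\sum_j\|c_j\|$, so (F1) also gives the third.

By (F2) and (F3), the non-constant $F_i$ are pairwise coprime and coprime to all monomials. There is thus no cancellation in the first formula of (F1), and $\deg\phi^x\geq|b_{ji}|\deg F_i$ for all $i,j\in I_\uf$. If $b_{ji}=0$ for all $j\in I_\uf$, then $i$ is an isolated vertex and $\deg F_i\leq1$. This proves the second inequality.
\end{proof}

\subsection{The entropy formula}
For the rest of this section $I_{\mathrm f}=\emptyset$. Put $K=\ker B$ and $U=\im B=K^\perp$. On $K$ the two sums in \eqref{eq:a} are equal. It follows that $\phi_a$ restricts to a linear automorphism $\phi_K$ of $K$, which preserves the integer points. A check on a single mutation, using \eqref{eq:x} and \eqref{eq:a}, gives
\begin{equation}\label{eq:K}
\phi_a(v+\kappa)=\phi_a(v)+\phi_K\kappa,\qquad
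\langle\phi_K\kappa,\phi(w)\rangle=\langle\kappa,w\rangle
\end{equation}
for $\kappa\in K$ and $v,w\in\bR^I$. Thus $\phi$ preserves $U$ and acts on $\bR^I/U\cong K^*$ by the inverse transpose of $\phi_K$. Recall $\rho_\pm\geq1$ and $\Lambda_\phi\geq0$ from \eqref{eq:invariants}.

\begin{thm}\label{thm:formula}
Every mutation loop satisfies $\log\rho_+\leq\cE^a_\phi$, $\log\rho_-\leq\Lambda_\phi$, and
\[
\cE^x_\phi=\max\{\Lambda_\phi,\log\rho_+\}=\max\{\cE^a_\phi,\log\rho_-\}.
\]
In particular $\cE^a_\phi=\cE^x_\phi=\Lambda_\phi$ whenever $\rho_+=\rho_-$, for instance if $\dim K\leq2$.
\end{thm}

\begin{proof}
Lemma \ref{lem:degree} gives $\log\rho_+\leq\cE^a_\phi\leq\cE^x_\phi$ and $\Lambda_\phi\leq\cE^x_\phi$. The matrix of $\phi^n$ on $\cC^+$ has norm $O(\|\phi^n(l^+)\|)$, and it induces the inverse transpose of $\phi_K^n$ on $K^*$. Hence $\log\rho_-\leq\Lambda_\phi$. Both equalities now follow from the two upper bounds below.

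\smallskip
\emph{First bound: $\cE^x_\phi\leq\max\{\Lambda_\phi,\log\rho_+\}$.}
Put $d_n=-\delta(\phi^n)$ and $s_n=\|\phi^n(l^+)\|+\|\phi^n(l^-)\|$. Note that $s_{n+1}\lesssim s_n$. The tropicalization of $F_j$ takes the value $0$ at $l^+$ and the value $-\deg F_j$ at $l^-$. So the first formula of (F1) yields
\begin{equation}\label{eq:sum}
\phi^n(l^+)+\phi^n(l^-)=Bd_n.
\end{equation}
Next, tropicalize the recursion in (F1) at $l^-$, as in the $F$-matrix recursion of \cite{FuG}. The result differs from \eqref{eq:a} by at most $\|c_k\|$. During the $(n+1)$-st traversal of $\gamma$ we have $\|c_k\|\lesssim\|\phi^n(l^+)\|$. Hence
\[
d_{n+1}=\phi_a(d_n)+O(s_n).
\]
Write $d_n=\kappa_n+v_n$ with $\kappa_n\in K$ and $v_n\in K^\perp$. By \eqref{eq:sum}, $\|v_n\|\lesssim s_n$. Then \eqref{eq:K} gives $\kappa_{n+1}=\phi_K\kappa_n+O(s_n)$, and therefore
\[
\|d_n\|\lesssim s_n+\sum_{m<n}\|\phi_K^{n-1-m}\|\,s_m .
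\]
The last inequality of Lemma \ref{lem:degree}(2) now gives the bound.

\smallskip
\emph{Second bound: $\Lambda_\phi\leq\max\{\cE^a_\phi,\log\rho_-\}$.}
Write $\phi^n(l^\pm)=u_n+r_n$ with $u_n\in U$ and $r_n\in K$. By \eqref{eq:K}, $\|r_n\|\lesssim\|\phi_K^{-n}\|$. Since $\phi$ is Lipschitz,
\[
\|u_{n+1}-\phi(u_n)\|\lesssim\|r_n\|+\|r_{n+1}\|.
\]
Let $\sigma:U\to\bR^I$ be a linear section of $B$. Then $\phi^k|_U=B\circ\phi_a^k\circ\sigma$, so $\Lip(\phi^k|_U)\lesssim\deg(\phi^k)^a$. Telescoping gives
\[
\|u_n\|\lesssim\deg(\phi^n)^a+\sum_{m<n}\deg(\phi^{n-1-m})^a\,\big(\|r_m\|+\|r_{m+1}\|\big),
\]
which proves the bound.

\smallskip
Finally, if $\dim K\leq2$, then $\rho_+=\rho_-$ because $\det\phi_K=\pm1$.
\end{proof}

\subsection{Sign-stable mutation loops}
Let $E$ be a presentation matrix of $\phi$. Since $EBE^{\mathsf T}=B$, it preserves $U$ and the symplectic form $(Bu,Bv)\mapsto u^{\mathsf T}Bv$ on $U$. So $E|_U$ and its inverse have the same characteristic polynomial $\chi_{E|_U}$. Together with \eqref{eq:K}, this gives
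\begin{equation}\label{eq:charpoly}
\chi_E=\chi_{E|_U}\cdot\chi_{\phi_K^{-1}},\qquad
\chi_{\check E}=\chi_{E|_U}\cdot\chi_{\phi_K}.
\end{equation}

\begin{cor}\label{cor:stable}
If $\phi$ is sign-stable, then $\cE^a_\phi=\cE^x_\phi=\log\max\{\lambda_\phi,\rho_+\}$. If $\phi^{-1}$ is also sign-stable at the same vertex, then $\rho_+\leq\lambda_\phi$.
\end{cor}

\begin{proof}
Let $E$ be the matrix of the stable sign. Choose $n_0$ such that both orbits $\phi^n(l^\pm)$ have the stable sign for $n\geq n_0$. By (F4), the matrix of $\phi^n$ on $\cC^\pm$ is $E^{n-n_0}M_\pm$ for fixed invertible matrices $M_\pm$. By sign coherence, $\Lambda_\phi=\log\lambda_\phi$.

The point $u=\phi^{n_0}(l^+)+\phi^{n_0}(l^-)$ lies in $U$ by \eqref{eq:sum}. The cone of the stable sign is convex, so
\[
\phi^k(u)=E^ku=\phi^{n_0+k}(l^+)+\phi^{n_0+k}(l^-)\qquad(k\geq0).
\]
For each mutation $e$ of $\gamma$, the function $x_e$ is linear on this cone and has the same sign on the two summands. Hence $|x_e(\phi^{n_0+k}(l^\pm))|\lesssim\|\phi^k(u)\|$. By \eqref{eq:x}, a mutation changes the norm of a point by $O(|x_e|)$. Therefore
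\[
\|\phi^{n_0+n}(l^\pm)\|\lesssim1+\sum_{k<n}\|\phi^k(u)\|.
\]
We have $\|\phi^k(u)\|\lesssim\deg(\phi^k)^a$, as in the preceding proof, and also $\phi^k(u)=(E|_U)^ku$. Thus
\begin{equation}\label{eq:LambdaU}
\Lambda_\phi\leq\min\{\cE^a_\phi,\ \log\rho(E|_U)\}.
\end{equation}
The first assertion now follows from Theorem \ref{thm:formula}.

Let $E'$ be the stable matrix of $\phi^{-1}$. By (F4), for large $n$ the matrix of $\phi^{-n}$ on $\cC^-$ is $M_+^{-1}E^{n_0-n}$. So $E'=M_+^{-1}E^{-1}M_+$, and \eqref{eq:charpoly} gives $\chi_{E'|_U}=\chi_{E|_U}$. Apply Theorem \ref{thm:formula} and \eqref{eq:LambdaU} to $\phi^{-1}$:
\[
\log\rho_+\leq\Lambda_{\phi^{-1}}\leq\log\rho(E'|_U)=\log\rho(E|_U)\leq\log\lambda_\phi.\qedhere
\]
\end{proof}

\subsection{A loop with two different entropies}
Reflections along oriented cycles of a quiver have been used to realize Weyl groups by mutation loops \cite{GS,IIO,MOT}. We arrange three such reflections so that their Cartan matrix is \emph{not symmetrizable}. Let
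\[
B=\begin{pmatrix}
0&1&0&-1&-1&1&0&0\\
-1&0&1&0&1&-1&-1&1\\
0&-1&0&1&-1&1&0&0\\
1&0&-1&0&1&-1&1&-1\\
1&-1&1&-1&0&0&1&-1\\
-1&1&-1&1&0&0&-1&1\\
0&1&0&-1&-1&1&0&0\\
0&-1&0&1&1&-1&0&0
\end{pmatrix}.
\]

\begin{prop}\label{prop:example}
This matrix has a mutation loop $\phi$ with
\[
\cE^a_\phi=\log2.912\ldots,\qquad\cE^x_\phi=\log3.490\ldots.
\]
The two numbers under the logarithms are the largest roots of $z^3-2z^2-3z+1$ and $z^3-3z^2-2z+1$. Every presentation matrix $E$ of $\phi$ has $\chi_E\neq\chi_{\check E}$, and at least one has $\rho(E)\neq\rho(\check E)$.
\end{prop}

\begin{proof}
Suppose that rows $i$ and $j$ of an exchange matrix are negatives of each other. Then $b_{ij}=0$, and the changes made by $\mu_i$ and $\mu_j$ outside these rows and columns cancel. So $r_{ij}:=(i\ j)\mu_i\mu_j$ is a mutation loop. By \eqref{eq:a} it acts on tropical $\cA$-points by
\begin{equation}\label{eq:pair}
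v\longmapsto v+\big(P(v)-v_i-v_j\big)(e_i+e_j),
\end{equation}
where $P(v)$ is the minimum in \eqref{eq:a} for $k=i$.

This applies to the pairs $\{5,6\}$ and $\{7,8\}$ of $B$. The mutations $\mu_1$ and $\mu_3$ commute, and rows $2$ and $4$ of $\mu_1\mu_3B$ are $\pm(1,0,-1,0,0,0,-1,1)$. We thus have three mutation loops
\[
s_1=\mu_3\mu_1\,r_{24}\,\mu_1\mu_3,\qquad s_2=r_{56},\qquad s_3=r_{78}.
\]

The vectors $\kappa_1=e_1+e_2+e_3+e_4$, $\kappa_2=e_5+e_6$ and $\kappa_3=e_7+e_8$ lie in $K$. Let $V$ be their span. The map $\mu_1\mu_3$ sends $\sum_it_i\kappa_i$ to $(t_2,t_1,t_2,t_1,t_2,t_2,t_3,t_3)$; in particular it sends $\kappa_1$ to $e_2+e_4$. By \eqref{eq:pair} and the translation rule in \eqref{eq:K}, which also holds for single mutations, $s_i$ moves every $v\in\bR^8$ by a multiple of $\kappa_i$. On $V$ we find
\[
s_1:t_1\mapsto-t_1+t_2+t_3,\qquad s_2:t_2\mapsto2t_1-t_2+t_3,\qquad s_3:t_3\mapsto t_1+t_2-t_3.
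\]
Let $\phi$ be the loop that applies $s_3$, then $s_2$, then $s_1$. It acts on $V$ by
\[
\begin{pmatrix}3&1&-2\\3&0&-1\\1&1&-1\end{pmatrix},
\]
whose characteristic polynomial is $z^3-2z^2-3z+1$. The roots are approximately $2.9122$, $0.2865$ and $-1.1987$. Since $\phi_K$ is trivial on $K/V$, we get $\rho_+=2.912\ldots$ and $\rho_-=3.490\ldots$.

For every $v$ we have $\kappa:=\phi_a(v)-v\in V$. By \eqref{eq:K}, $\phi_a^n(v)=v+\sum_{k<n}\phi_K^k\kappa$. Lemma \ref{lem:degree}(1) then gives $\cE^a_\phi\leq\log\rho_+$. By Theorem \ref{thm:formula}, $\cE^a_\phi=\log\rho_+$ and $\cE^x_\phi=\log\rho_-$.

The inequality $\chi_E\neq\chi_{\check E}$ follows from \eqref{eq:charpoly}. Moreover $\phi$ is the identity on $U$, because $\phi(Bv)=B\phi_a(v)=Bv$. The closures of the finitely many non-empty cones of strict sign cover $\bR^8$, so one of them contains a non-empty relatively open subset of $U$. Its matrix $E$ is the identity on $U$. By \eqref{eq:charpoly}, $\rho(E)=\rho_-$ and $\rho(\check E)=\rho_+$.
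\end{proof}

By Corollary \ref{cor:stable}, this loop is not sign-stable.

\section{Topological and algebraic entropies}\label{sec:growth}

Let $\Sigma$ be any marked surface. The $\cA$-variety now includes the frozen variables of the boundary segments, as Lemma \ref{lem:degree} allows. We write $i(\cdot,\cdot)$ for the geometric intersection number.

\begin{thm}\label{thm:growth}
Let $\phi\in\Gamma_\Sigma$ have infinite order, and put $\lambda=\lambda(\phi)$. Set $m_n=\lambda^n$ if $\lambda>1$, and $m_n=n$ if $\lambda=1$. Then
\[
\deg(\phi^n)^a\asymp\deg(\phi^n)^x\asymp m_n.
\]
\end{thm}

For an element of finite order the degrees are clearly bounded, so this implies Theorem \ref{intro:growth}.

\begin{proof}
Composing with a fixed birational map changes degrees by a bounded factor. We may therefore replace $\phi$ by a power, and work in the chart of an ideal triangulation $\tri$ without self-folded triangles.

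By the Nielsen--Thurston classification we may then assume that $\phi$ is represented by a homeomorphism $f$ of the following form. It is the identity on $\partial\Sigma$ and on small disks around the punctures. The complement of these disks is cut into invariant pieces along circles that $f$ fixes pointwise. On each piece, $f$ is the identity, a power of the twist of an annulus, or freely isotopic to a pA homeomorphism.

\smallskip
\emph{Upper bound.}
The $F$-polynomial of an arc $\alpha$ has degree $i(\alpha,\tri)$, the number of tiles in its snake graph \cite{MSW}. The lamination $l^+$ consists of curves parallel to the arcs of $\tri$, so $\|\phi^n(l^+)\|\lesssim1+i(\phi^n(\tri),\tri)$. By Lemma \ref{lem:degree}(2),
\[
\deg(\phi^n)^a\lesssim\deg(\phi^n)^x\lesssim1+i(\phi^n(\tri),\tri).
\]
Fix a Riemannian metric. Each arc of $\tri$ is a concatenation of finitely many paths $\eta$, each lying in one piece or disk and having endpoints fixed by $f$. It suffices to show that $f^n(\eta)$ is homotopic, relative to its endpoints, to a path of length $O(m_n)$. This is clear on the disks, the annuli and the identity pieces.

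Let $S$ be a pA piece, with stretch factor $\lambda_S\leq\lambda$. By \cite{BH} there are a homotopy equivalence $r:S\to G$ onto a finite graph and a map $g:G\to G$ with $rf\simeq gr$, such that $g^n$ multiplies lengths by $O(\lambda_S^n)$. Let $\tau_0,\tau_1$ be the paths traced by the endpoints of $\eta$ under the homotopy $rf\simeq gr$. Then
\[
rf^n(\eta)\simeq\tau_0\cdot g\big(rf^{n-1}(\eta)\big)\cdot\tau_1^{-1}
\]
relative to the endpoints. By induction, $rf^n(\eta)$ is homotopic to a path of length $O(\sum_{k\leq n}\lambda_S^k)=O(\lambda^n)$. A homotopy inverse of $r$ carries this estimate back to $S$.

\smallskip
\emph{Lower bound.}
A closed curve, or an arc with ends on boundary segments, defines a tropical $\cA$-point $v$. Up to a global sign, its coordinates are half its intersection numbers with the edges of $\tri$ \cite{FG}. Lemma \ref{lem:degree}(1) gives
\[
\deg(\phi^n)^a\gtrsim i(\phi^n(v),\tri).
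\]
Since $i(u,v)\lesssim1+i(u,\tri)$ for fixed $v$, it is enough to find $v$ with $i(\phi^n(v),v)\gtrsim m_n$ for large $n$.

If $\lambda>1$, any non-peripheral simple closed curve in a piece of stretch factor $\lambda$ has this property \cite[Expos\'e 12]{FLP}.

If $\lambda=1$, then $\phi=\prod_jT_{C_j}^{k_j}$ is a non-empty product of twists with $k_j\neq0$. Here the $C_j$ are disjoint and pairwise non-isotopic, and none of them bounds a disk with at most one puncture. Choose $v$ with $i(v,C_1)>0$: a closed curve if $C_1$ is essential, and an arc starting on the adjacent boundary component otherwise. We use the multitwist inequality \cite[Lemma 4.2]{Iva},
\[
i(\phi^n(v),v)\geq\sum_j\big(n|k_j|-2\big)\,i(v,C_j)^2.
\]
When $v$ is an arc, it is applied on the double of $\Sigma$ along the boundary segments. The right-hand side grows linearly in $n$, which completes the proof.
\end{proof}

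\begin{thebibliography}{MSW11}

\bibitem[BH95]{BH} M. Bestvina and M. Handel, \emph{Train-tracks for surface homeomorphisms}, Topology \textbf{34} (1995), 109--140.

\bibitem[CKQ]{CKQ} P. Cao, B. Keller and F. Qin, \emph{The valuation pairing on an upper cluster algebra}, J. Reine Angew. Math. \textbf{806} (2024); arXiv:2204.09576.

\bibitem[DWZ10]{DWZ} H. Derksen, J. Weyman and A. Zelevinsky, \emph{Quivers with potentials and their representations II: applications to cluster algebras}, J. Amer. Math. Soc. \textbf{23} (2010), 749--790.

\bibitem[FLP]{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Thurston's work on surfaces}, Princeton University Press, 2012.

\bibitem[FG07]{FG} V. V. Fock and A. B. Goncharov, \emph{Dual Teichm\"uller and lamination spaces}, Handbook of Teichm\"uller theory, Vol. I, Eur. Math. Soc., 2007, 647--684.

\bibitem[FST08]{FST} S. Fomin, M. Shapiro and D. Thurston, \emph{Cluster algebras and triangulated surfaces I}, Acta Math. \textbf{201} (2008), 83--146.

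\bibitem[FT18]{FT} S. Fomin and D. Thurston, \emph{Cluster algebras and triangulated surfaces II}, Mem. Amer. Math. Soc. \textbf{255} (2018).

\bibitem[FZ07]{FZ} S. Fomin and A. Zelevinsky, \emph{Cluster algebras IV: coefficients}, Compos. Math. \textbf{143} (2007), 112--164.

\bibitem[FH14]{FH} A. P. Fordy and A. Hone, \emph{Discrete integrable systems and Poisson algebras from cluster maps}, Comm. Math. Phys. \textbf{325} (2014), 527--584.

\bibitem[FuG19]{FuG} S. Fujiwara and Y. Gyoda, \emph{Duality between final-seed and initial-seed mutations in cluster algebras}, SIGMA \textbf{15} (2019), 040.

\bibitem[GS18]{GS} A. B. Goncharov and L. Shen, \emph{Donaldson--Thomas transformations of moduli spaces of $G$-local systems}, Adv. Math. \textbf{327} (2018), 225--348.

\bibitem[Had]{Had} A. Hadari, \emph{Algebraic entropy and the action of mapping class groups on character varieties}, arXiv:0812.0853.

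\bibitem[Hat91]{Hat} A. Hatcher, \emph{On triangulations of surfaces}, Topology Appl. \textbf{40} (1991), 189--194.

\bibitem[IIO]{IIO} R. Inoue, T. Ishibashi and H. Oya, \emph{Cluster realizations of Weyl groups and higher Teichm\"uller theory}, arXiv:1902.02716.

\bibitem[IK19]{IK19} T. Ishibashi and S. Kano, \emph{Algebraic entropy of sign-stable mutation loops}, Geom. Dedicata \textbf{214} (2021); arXiv:1911.07587.

\bibitem[IK20]{IK20} T. Ishibashi and S. Kano, \emph{A characterization of pseudo-Anosov mapping classes via tropical cluster transformations}, arXiv:2010.05214 (revised version).

\bibitem[IK-II]{IKII} T. Ishibashi and S. Kano, \emph{Sign stability of mapping classes on marked surfaces II: general case via reductions}, arXiv:2011.14320.

\bibitem[Iva92]{Iva} N. V. Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. \textbf{115}, Amer. Math. Soc., 1992.

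\bibitem[Kan23]{Kan23} S. Kano, \emph{Train track combinatorics and cluster algebras}, arXiv:2303.03190.

\bibitem[MOT]{MOT} T. Masuda, N. Okubo and T. Tsuda, \emph{Birational Weyl group actions and $q$-Painlev\'e equations via mutation combinatorics in cluster algebras}, arXiv:2303.06704.

\bibitem[MSW11]{MSW} G. Musiker, R. Schiffler and L. Williams, \emph{Positivity for cluster algebras from surfaces}, Adv. Math. \textbf{227} (2011), 2241--2308.

\bibitem[NZ12]{NZ} T. Nakanishi and A. Zelevinsky, \emph{On tropical dualities in cluster algebras}, Contemp. Math. \textbf{565} (2012), 217--226.

\end{thebibliography}

\end{document}
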